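# The covering type of surfaces from one minimal cycle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borghini and Minian proved that a simplicial complex homotopy equivalent to a closed surface satisfies Heawood's lower bound on the number of vertices. We give a short proof: apply Heawood's count to a smallest mod 2 cycle representing the fundamental class. The proof needs only a map to the surface that is nonzero on second homology mod 2. We also recover the covering types of the three exceptional surfaces.

## 1. Introduction

Simplicial complexes are finite, and surfaces are closed and connected. Homology, cohomology and Betti numbers $b_i$ have coefficients in $\mathbb F_2$. We write $M_g$ and $N_g$ for the orientable and non-orientable surfaces of genus $g$. Let $\delta(S)$ be the least number of vertices in a triangulation of a surface $S$, and put

$$\rho(S)=\left\lceil\frac{7+\sqrt{49-24\chi(S)}}{2}\right\rceil .$$

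An open cover is *good* if all nonempty finite intersections of its members are contractible. The *covering type* $\operatorname{ct}(X)$ is the least size of a good cover of a space homotopy equivalent to $X$.

### Previous results

The bound $\delta(S)\ge\rho(S)$ goes back to Heawood [He]. Ringel [R], Jungerman and Ringel [JR], and Huneke [Hu] showed that

$$\delta(S)=\begin{cases}\rho(S)+1&\text{if } S=M_2,\ N_2,\ N_3,\\ \rho(S)&\text{otherwise.}\end{cases}\tag{1}$$

Karoubi and Weibel [KW] introduced the covering type. They computed it for the sphere, the torus and the projective plane, and asked for its value on the other surfaces. The main theorem of Borghini and Minian is the following.

**Theorem A** ([BM1, Theorem 2.7]). *A simplicial complex homotopy equivalent to a surface $S$ has at least $\rho(S)$ vertices. In particular, $\operatorname{ct}(S)=\delta(S)$ if $S\ne M_2,N_2,N_3$.*

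They also showed that $\operatorname{ct}(N_2)=8$ and $\operatorname{ct}(N_3)=\operatorname{ct}(M_2)=9$.

Their proof of Theorem A is the simplest previous proof I know. Before applying Heawood's count, it prepares the complex in four stages.

1. An induction deletes triangles from the 2-skeleton, preserving $H_0$, $H_1$ and the fundamental class, until the homology is that of $S$ (Proposition 2.6).
2. The cup product of the resulting complex is shown to be nondegenerate (Lemma 2.5).
3. Free faces are collapsed (Corollary 2.4).
4. A second induction contracts the edges that lie in no triangle. To keep the complex simplicial, each such edge is shown to separate it, by ruling out a homotopy splitting $T\vee S^1$ (Corollary 2.4).

Their sequel on surface groups [BM2] uses the same scheme of deletions, collapses and contractions.

### What is new

We replace this preparation by a single choice: a smallest cycle carrying the fundamental class. There is no induction, collapse, quotient or wedge decomposition.

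These steps can be dropped because the first homology need not be preserved. The count needs only a lower bound on $b_1$, and Poincaré duality gives that bound for any subcomplex carrying the fundamental class. In the support of a cycle, every edge automatically lies in at least two triangles. The argument proves a stronger statement.

**Theorem B.** *Let $K$ be a simplicial complex of any dimension and $S$ a surface. Suppose that a continuous map $f\colon K\to S$ is nonzero on $H_2$. Then $K$ has at least $\rho(S)$ vertices.*

Section 2 contains the whole proof of Theorems A and B. The remaining sections are supplements: Section 3 treats the exceptional surfaces, and Section 4 treats surface groups.

The ingredients are classical. Minimal cycles are a standard tool in face enumeration (see [F]). Step 2 below is the usual proof that a degree-one map is injective on cohomology. Cup products were applied to this problem in [KW] and [BM1]. Step 3 is Heawood's count, used as in [BM1] and, with an inequality of Euler characteristics, in [BM2].

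## 2. The proof

We use Poincaré duality for $S$ in the following form [Ha, Theorem 3.26 and Proposition 3.38]. We have $H_2(S)=\{0,[S]\}$, and for each nonzero $\alpha\in H^1(S)$ there is $\beta\in H^1(S)$ with $\langle\alpha\smile\beta,[S]\rangle=1$.

We regard a simplicial 2-chain as a set of triangles. It is a cycle exactly when every edge lies in an even number of these triangles.

**Proof of Theorem B.** Among the 2-cycles $z$ of $K$ with $f_*[z]=[S]$, choose one with the fewest triangles. Let $L$ be the subcomplex formed by these triangles and their faces. Say $L$ has $v$ vertices, $e$ edges and $t$ triangles, and let $g=f|_L$.

*Step 1: $b_0(L)=b_2(L)=1$.* Suppose a nonempty proper subset $y\subset z$ were a cycle. Then $y$ and $z\setminus y$ would be smaller cycles whose images add up to $[S]$. One of them would have image $[S]$, contradicting minimality. So $z$ is the only nonzero 2-cycle of $L$, and $b_2(L)=1$. The triangles in any component of $L$ form a nonzero cycle, so $L$ is connected.

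*Step 2: $b_1(L)\ge b_1(S)$.* For all $\alpha,\beta\in H^1(S)$, naturality gives

$$\langle g^*\alpha\smile g^*\beta,[z]\rangle=\langle\alpha\smile\beta,[S]\rangle.\tag{2}$$

If $\alpha\neq0$, the right side is $1$ for some $\beta$, so $g^*\alpha\ne0$. Thus $g^*\colon H^1(S)\to H^1(L)$ is injective.

*Step 3: counting.* Steps 1 and 2 give $\chi(S)\ge\chi(L)$. Every edge of $L$ lies in a positive even number of triangles of $L$, so $3t\ge 2e$. Also $e\le\binom v2$. Hence

$$\chi(S)\ \ge\ v-e+t\ \ge\ v-\frac e3\ \ge\ v-\frac{v(v-1)}6 .$$

This rearranges to $(2v-7)^2\ge49-24\chi(S)$. Since $L$ has at least two triangles, $v\ge4$ and so $2v-7>0$. Taking square roots gives $v\ge\rho(S)$. ∎

**Proof of Theorem A.** A homotopy equivalence $K\to S$ is nonzero on $H_2$, so Theorem B gives the first assertion.

The second assertion follows in the standard way. By the nerve theorem, a space of CW homotopy type with a finite good cover is homotopy equivalent to the nerve of that cover. (See [Ha, Corollary 4G.3] for paracompact spaces, and [M] with Whitehead's theorem in general.) The nerve has one vertex for each member of the cover. Conversely, the open vertex stars of a simplicial complex form a good cover. So $\operatorname{ct}(S)$ is the least number of vertices of a complex homotopy equivalent to $S$, and

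$$\rho(S)\le\operatorname{ct}(S)\le\delta(S).$$

By (1), the two ends agree when $S\ne M_2,N_2,N_3$. ∎

## 3. The exceptional surfaces

We have $\rho(N_2)=7$, $\rho(N_3)=8$ and $\rho(M_2)=9$. The two non-orientable surfaces are settled by the equality case of the count above.

**Lemma 1.** *In the proof of Theorem B, if $e\le3(v-\chi(S))+1$, then $L$ is a triangulation of $S$.*

*Proof.* Since $\chi(L)=v-e+t$, we have

$$e-3\bigl(v-\chi(S)\bigr)=(3t-2e)+3\bigl(\chi(S)-\chi(L)\bigr).$$

Both terms on the right are nonnegative. The first is even, because every edge lies in an even number of triangles. The second is a multiple of 3. Their sum is at most 1, so both vanish. Thus every edge of $L$ lies in exactly two triangles, and $\chi(L)=\chi(S)$.

Each vertex link of $L$ is therefore a disjoint union of circles. Split each vertex into one copy for each of these circles. This gives a triangulated closed 2-manifold $\Sigma$ and a simplicial map $q\colon\Sigma\to L$ that is bijective on edges and on triangles. The triangles of a component of $\Sigma$ map to a cycle contained in $z$, so $\Sigma$ is connected by Step 1.

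Since $(gq)_*[\Sigma]=[S]$, the argument of Step 2 applies to $gq$ and gives $\chi(\Sigma)\le\chi(S)=\chi(L)$. Hence $\Sigma$ has no more vertices than $L$. So no vertex was split, and $L$ is a surface.

Now $b_1(L)=b_1(S)$, so $g^*$ is an isomorphism on $H^1$. By (2), it preserves the cup product pairing. A surface is orientable exactly when all classes in $H^1$ have square zero. Therefore $L$ and $S$ have the same orientability and Euler characteristic, and are homeomorphic. ∎

**Proposition 2.** *If $S=N_2$ or $N_3$ in Theorem B, then $K$ has at least $\rho(S)+1$ vertices. Hence $\operatorname{ct}(N_2)=8$ and $\operatorname{ct}(N_3)=9$.*

*Proof.* Otherwise $v=\rho(S)$. For $N_2$, this gives $e\le\binom72=21=3(v-\chi(S))$. For $N_3$, it gives $e\le\binom82=28=3(v-\chi(S))+1$. By Lemma 1, $L$ is a triangulation of $S$ with $\rho(S)$ vertices, contradicting (1). The matching upper bounds on the covering type come from (1). ∎

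For $M_2$ we apply the vertex identification of [BM1, Section 3] to a triangulation with cyclic symmetry, which can be checked without a figure.

**Proposition 3.** *The 2-complex on $\mathbb Z/8\cup\{\infty\}$ generated by the triangles*

$$\{i,i+1,i+4\},\quad\{i,i+1,i+3\},\quad\{i,i+2,\infty\}\quad(i\in\mathbb Z/8),\qquad\text{and}\quad\{0,1,\infty\}$$

*is homotopy equivalent to $M_2$. Hence $\operatorname{ct}(M_2)=9$.*

*Proof.* Let $T$ be the complex on $\mathbb Z/8\cup\{p_0,p_1\}$ generated by the 24 oriented triangles

$$A_i=[i,i+1,i+4],\qquad B_i=[i,i+1,i+3],\qquad C_i=[i,i+2,p_{i\bmod2}].$$

The shift $i\mapsto i+1$, exchanging $p_0$ and $p_1$, is an automorphism of $T$. The link of $0$ is the circle $(p_0,2,7,3,1,4,5,6)$, and the link of $p_0$ is the circle $(0,2,4,6)$. So $T$ is a connected closed surface, with $\chi(T)=10-36+24=-2$.

To check orientability, use integral chains and put $E_d=\sum_i(-1)^i[i,i+d]$. Then $E_4=0$, because the terms $i$ and $i+4$ cancel. It follows that

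$$\partial\sum_i(-1)^iA_i=E_1-E_3,\qquad\partial\sum_i(-1)^iB_i=E_1-E_2-E_3,\qquad\partial\sum_i(-1)^iC_i=E_2 .$$

So $\sum_i(-1)^i(A_i-B_i-C_i)$ is a nonzero integral 2-cycle, and $T\cong M_2$.

Attach to $T$ a new edge from $p_1$ to $p_0$, and then a 2-cell along the loop $(p_0,0,1,p_1)$. The result deformation retracts onto $T$. Contract the new edge to a point $\infty$, which preserves the homotopy type [Ha, Proposition 0.17]. In $T$, the vertices $p_0$ and $p_1$ are nonadjacent and have no common neighbour, so no loops or multiple edges arise. The 2-cell becomes the triangle $\{0,1,\infty\}$, and we obtain the stated complex. Thus $\operatorname{ct}(M_2)\le9$, and Theorem A gives equality. ∎

## 4. Surface groups

Because Theorem B does not require a homotopy equivalence, it also applies when only the fundamental group is prescribed.

**Corollary 4.** *Let $S\ne S^2$ be a surface and $K$ a connected simplicial complex with $\pi_1(K)\cong\pi_1(S)$. Then $K$ has at least $\operatorname{ct}(S)$ vertices and at least $2(\delta(S)-\chi(S))$ triangles. Both bounds are sharp.*

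The triangle bound is [BM2, Theorem 1.1]. The vertex problem is raised in [GMMP, Section 1.1], whose authors announce forthcoming work on it.

*Proof.* We may replace $K$ by its 2-skeleton. Let $X=\mathbb{RP}^\infty$ if $S=\mathbb{RP}^2$, and $X=S$ otherwise. Then $X$ is aspherical, its 2-skeleton is $S$, and $H_2(X)\neq0$.

Attaching cells of dimension at least 3 makes $K$ aspherical, hence homotopy equivalent to $X$. This gives a map $K\to X$ that is onto on $H_2$. By cellular approximation we may assume that it lands in $S$. The resulting map $K\to S$ is nonzero on $H_2$. Theorem B and Proposition 2 now give the vertex bound, in view of the values of $\operatorname{ct}(S)$ found above.

A triangulation of $S$ with $n$ vertices has $2(n-\chi(S))$ triangles. So the triangle bound holds if the subcomplex $L$ from the proof of Theorem B triangulates $S$. Otherwise Lemma 1 gives $e\ge3(v-\chi(S))+2$, and hence $t\ge 2e/3>2(v-\chi(S))+1$. By (1),

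$$t\ \ge\ 2\bigl(\rho(S)+1-\chi(S)\bigr)\ \ge\ 2\bigl(\delta(S)-\chi(S)\bigr).$$

The first bound is attained by a vertex-minimal complex homotopy equivalent to $S$, and the second by a vertex-minimal triangulation of $S$. ∎
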